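\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\calO{\mathcal{O}}
\newcommand\p{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Galois theory of the rational functions $k(x^2+b)/x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $K$ and $\phi(x)=k(x^2+b)/x\in K(x)$, the Galois action on the tree of iterated preimages of $0$ commutes with $x\mapsto -x$. Jones and Manes proved that its image has finite index in the centralizer of this involution, provided that the critical orbits are infinite and certain numbers attached to them are not squares. We give a short proof under weaker hypotheses. It rests on the factorization of one quadratic polynomial and, like the original, on Faltings' theorem. No discriminants of iterates, Kummer theory, or Galois modules are needed. We also replace the congruence arguments used for particular values of $k$ by a reduction to the squaring map, which gives finite index for every rational $k$ with infinite critical orbits.
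\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix a number field $K$ and elements $k,b\in K^*$, and put
\[
\phi(x)=\frac{k(x^2+b)}{x}.
\]
Write $\phi^n$ for the $n$th iterate. The sets $V_n=\phi^{-n}(0)$, for $n\geq 0$, are the levels of a tree $T$ with root $0$, in which each vertex $\beta\neq 0$ is joined to $\phi(\beta)$. Let $G_\infty$ be the image of $\Gal(\overline K/K)$ in $\Aut(T)$. Since $\phi$ is odd, the involution $\iota(x)=-x$ acts on $T$, and $G_\infty$ lies in the centralizer $C_\infty$ of $\iota$ in $\Aut(T)$. The role of $\iota$ resembles that of complex multiplication in the theory of $\ell$-adic representations of elliptic curves \cite{serre}, and this analogy led Jones and Manes to predict an open image theorem.

\emph{Throughout the paper, including in the statements below, we assume that $\phi$ is not post-critically finite}, that is, that some critical point has infinite forward orbit.

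\begin{conjecture}[{\cite[Conjecture 1.3]{JM}}]\label{conj}
For $b=1$, the index $[C_\infty:G_\infty]$ is finite.
\end{conjecture}

The main finite index theorem of \cite{JM} is phrased in terms of the sequences
\[
\delta_1=2k^2,\qquad \epsilon_1=k,\qquad
\delta_{n+1}=\delta_n^2+\epsilon_n^2,\qquad
\epsilon_{n+1}=\delta_n\epsilon_n/k.
\]
Our purpose is to give a simple proof of it, in the following form.

\begin{theorem}\label{main}
If no $\delta_n$ with $n\geq 2$ is a square in $K$, then $[C_\infty:G_\infty]$ is finite.
\end{theorem}

This contains \cite[Theorem 5.3]{JM} and its case $b=1$, \cite[Theorem 1.8]{JM}. Those results assume in addition that $-b$ and the numbers $-b\delta_n$ are not squares.

Jones and Manes verify their hypotheses by a series of congruence arguments. They obtain Conjecture \ref{conj} for a congruence class of $k$ when $[K:\Q]$ is odd \cite[Theorem 1.5]{JM}, and under each of a list of conditions on $k$ when $K=\Q$ \cite[Theorem 1.6]{JM}. One statement covers all of these cases.

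\begin{theorem}\label{nonunit}
If $(2k-1)/(2k+1)$ is not a unit of $\calO_K$, then $[C_\infty:G_\infty]$ is finite. In particular, Conjecture $\ref{conj}$ is true for $K=\Q$, and over any $K$ it is true whenever $2k\equiv\pm1$ modulo a prime not dividing $2$.
\end{theorem}

The quotient is defined and non-zero, since $k=\pm1/2$ gives a post-critically finite map. Theorem \ref{nonunit} allows reducible iterates: it applies to $k=2/3$ and $b=1$, where $V_2=\{\pm 2i,\pm i/2\}$. We have not found it in the literature. The conjecture is not settled here when the quotient is a unit and some $\delta_n$ is a square.

The same tools recover the index-one result \cite[Theorem 1.7]{JM}.

\begin{theorem}\label{indexone}
Put $y_0=1$ and $y_{j+1}=y_j+1/y_j$, and let $\Sigma$ be the set of primes dividing the numerator of some $y_j$.
\begin{enumerate}
\item If $K=\Q$, $b=1$, and $v_p(k)=0$ for every $p\in\Sigma$, then $G_\infty=C_\infty$.
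\item Membership in $\Sigma$ is decidable, and $\Sigma$ has natural density zero.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{nonunit} follow from two elementary degree estimates (Propositions \ref{norm} and \ref{squaring}) and the next criterion. Its hypothesis is a form of \emph{eventual stability} \cite{JL}.

\begin{theorem}\label{criterion}
Suppose there is $c>0$ such that $[K(\beta):K]\geq c\,2^n$ for all $n$ and all $\beta\in V_n$. Then $[C_\infty:G_\infty]$ is finite.
\end{theorem}

The proof in \cite{JM} compares the degree of $K(V_{n+1})/K(V_n)$ with the corresponding index in $C_\infty$. To do so it determines the structure of the centralizer, derives a discriminant formula for iterates of rational functions, proves a coprimality lemma for the $\delta_n$, and applies a lemma of Stoll \cite{stoll} to a module of Kummer relations. We need none of these steps. Modulo a suitable prime, the critical orbit runs along a unique path in the tree, and inertia acts at the end of this path as one of the evident generators of the centralizer (Lemma \ref{inertia}). Conjugation supplies the remaining generators. Theorem \ref{nonunit} then takes the place of the case analysis in \cite[Lemma 5.4--Corollary 5.11]{JM}. We do not revisit the results of \cite{JM} on maps outside the present family.

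Several ideas are borrowed. The norm argument in Proposition \ref{norm} is a variant of \cite[Theorem 4.5]{JM}. The use of a strictly preperiodic root, together with Faltings' theorem on a curve of genus three, is from \cite[Theorem 5.3]{JM}, which builds on \cite{jones}. Obtaining transpositions from inertia is classical; for iterates see \cite{odonigal, JKLMTW}. Eventual stability replaces irreducibility in \cite{BT, JKLMTW}. The closest work is that of Han and Tucker \cite{HT}, who combine eventual stability, Faltings' theorem, and conjugation of a ramified prime to prove finite index for polynomials $x^q+c$ with a strictly preperiodic root. Theorem \ref{criterion} follows the same plan. Since we identify the inertia element on a whole level of the tree, we can omit the linear disjointness arguments of \cite[Section 4]{HT}.

\section{Preliminaries and notation}\label{prelim}

Multiplication by $\sqrt b$ conjugates $k(x^2+1)/x$ to $k(x^2+b)/x$. It identifies the two trees compatibly with $\iota$ and with $\Gal(\overline K/K(\sqrt b))$. Thus the two groups $G_\infty$ share a subgroup of index at most two in each, and the degrees of corresponding vertices differ by a factor of at most two. We may therefore \emph{take $b=1$ from now on}, without changing $K$. We use the following notation.

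\medskip
\begin{tabular}{ll}
$x_n=\phi^n(1)$ & the critical orbit, with $x_0=1$ and $x_1=2k$;\\
$T_n$ & the subtree with levels $V_0=\{0\}, V_1=\{\pm i\},\dots,V_n$;\\
$G_n$ & the image of $\Gal(\overline K/K)$ in $\Aut(T_n)$;\\
$C_n$ & the centralizer of $\iota$ in $\Aut(T_n)$.
\end{tabular}
\medskip

\noindent A vertex $\beta$ lies \emph{above} $\alpha$ if $\phi^j(\beta)=\alpha$ for some $j\geq0$, and is a \emph{child} of $\alpha$ if $\phi(\beta)=\alpha$.

The critical points of $\phi$ are $\pm1$, and $\phi$ is odd, so our standing assumption says that the $x_n$ are distinct. Every vertex has finite orbit, because $0\mapsto\infty\mapsto\infty$. Hence no $\pm x_n$ is a vertex or $\infty$. Induction gives $x_n=\delta_n/\epsilon_n$ with $\epsilon_n\neq0$, so
\begin{equation}\label{delta}
\delta_{n+1}=\epsilon_n^2\,(x_n^2+1)\qquad(n\geq1).
\end{equation}
The children $\beta',\beta''$ of a vertex $\beta$ are the roots of $kx^2-\beta x+k$. Thus
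\begin{equation}\label{children}
\beta',\beta''=\frac{\beta\pm\sqrt{\beta^2-x_1^2}}{2k},\qquad \beta'\beta''=1.
\end{equation}
They are distinct, so $\#V_n=2^n$. Factoring the quadratic gives the identity
\begin{equation}\label{key}
k(x-\beta')(x-\beta'')=x\,(\phi(x)-\beta).
\end{equation}

For $n\geq1$ and $\beta\in V_n$, the \emph{swap} $\tau_\beta\in C_{n+1}$ exchanges the two children of $\beta$, exchanges the two children of $-\beta$, and fixes the rest of $T_{n+1}$. Clearly
\begin{equation}\label{conjugate}
\tau_{-\beta}=\tau_\beta,\qquad \sigma\tau_\beta\sigma^{-1}=\tau_{\sigma(\beta)}\quad\text{for }\sigma\in C_{n+1}.
\end{equation}

\begin{lemma}\label{swaps}
Let $n_0\geq1$. If $\tau_\beta\in G_{n+1}$ for all $n\geq n_0$ and all $\beta\in V_n$, then $[C_\infty:G_\infty]\leq[C_{n_0}:G_{n_0}]$.
\end{lemma}

\begin{proof}
An element of $\ker(C_{n+1}\to C_n)$ exchanges the children of the vertices in some $\iota$-stable subset of $V_n$, so it is a product of swaps. For $n\geq n_0$ this kernel therefore lies in $G_{n+1}$, and $[C_{n+1}:G_{n+1}]\leq[C_n:G_n]$. Since $G_\infty$ is closed, any finitely many of its cosets remain distinct on $T_n$ for large $n$.
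\end{proof}

Call a prime $\p$ of a finite extension of $K$ \emph{good} if $v_\p(2)=v_\p(k)=0$. Extend such a $v_\p$ to a valuation $v$ of $\overline K$, and write $z\equiv z'$ when two points of $\mathbb P^1(\overline K)$ have the same reduction. The map $\phi$ respects this relation, because $k(X^2+Y^2)$ and $XY$ have no common projective zero over the residue field. As $0\mapsto\infty\mapsto\infty$, for each $z$ there is at most one $d\geq0$ with $\phi^d(z)\equiv0$. When it exists we call it the \emph{depth} of $z$. It depends only on the reduction of $z$ up to sign, and a point of positive depth is a unit at $v$. The vertices in $V_n$ have depth $n$, so all non-zero vertices are units at $v$.

We quote two finiteness results, valid over any number field $L$.
\begin{itemize}
\item[(F)] A smooth, projective, geometrically irreducible curve over $L$ of genus at least two has finitely many $L$-points \cite{faltings}.
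\item[(S)] For a finite set $S$ of primes of $L$, only finitely many classes in $L^*/L^{*2}$ have even valuation at every prime outside $S$ \cite[proof of Proposition VIII.1.6]{silverman}.
\end{itemize}

\section{Irreducibility, ramification, and Galois theory of the preimage tree}\label{galois}

We begin with the two lower bounds for the degree of a vertex. In both proofs, $\beta_0=0,\beta_1,\beta_2,\dots$ is an arbitrary path in $T$, so that $\phi(\beta_{j+1})=\beta_j$.

\begin{proposition}\label{norm}
If $x_n^2+1$ is a non-square in $K$ for every $n\geq1$, then $[K(\beta):K]\geq2^{n-1}$ for all $n\geq 1$ and all $\beta\in V_n$.
\end{proposition}

\begin{proof}
For $j\geq1$ put $F_j=K(i\beta_j)$. Since $\beta_1=\pm i$, we have $F_1=K$ and $F_j\subseteq K(\beta_j)$. The numbers $i\beta_{j+1}$ and $i/\beta_{j+1}$ are the roots of $kz^2-i\beta_jz-k$, so
\[
F_{j+1}=F_j\Bigl(\sqrt{x_1^2-\beta_j^2}\Bigr).
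\]
Suppose that $[F_{j+1}:F_j]=2$ for $1\leq j<n$. Multiplying the instances $x=\pm x_m$ of \eqref{key}, we find for these $j$ and all $m$ that
\[
N_{F_{j+1}/F_j}(x_m^2-\beta_{j+1}^2)
=(x_m^2-\beta_{j+1}^2)(x_m^2-\beta_{j+1}^{-2})
=(x_m/k)^2\,(x_{m+1}^2-\beta_j^2).
\]
Up to a factor in $K^{*2}$, the norm of $x_1^2-\beta_n^2$ from $F_n$ to $K$ is therefore $x_n^2-\beta_1^2=x_n^2+1$. Hence $x_1^2-\beta_n^2$ is not a square in $F_n$, and $[F_{n+1}:F_n]=2$. By induction $[F_n:K]=2^{n-1}$ for all $n$.
\end{proof}

\begin{proposition}\label{squaring}
If $a=(2k-1)/(2k+1)$ is not a unit of $\calO_K$, then there is $c>0$ such that $[K(\beta):K]\geq c\,2^n$ for all $n$ and all $\beta\in V_n$.
\end{proposition}

\begin{remark}
This is needed only for Theorem \ref{nonunit}. The proof uses the classical change of variable taking $(x+1/x)/2$ to the squaring map; iterates of $(x+1/x)/2$ over finite fields were studied by Cohen \cite{cohen}. Primes dividing $2k\pm1$ appear in \cite[Theorem 5.10]{JM}, under the extra condition that $2$ is a non-residue. The case of residue characteristic two also follows from \cite[Theorem 1.3]{JL}.
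\end{remark}

\begin{proof}
Replacing $k$ by $-k$ inverts $a$ and leaves each set $V_n$ unchanged. So we may assume $v_\p(a)>0$ for some prime $\p$ of $K$. Extend $v_\p$ to a valuation $v$ of $\overline K$, and put $u_j=(\beta_j-1)/(\beta_j+1)$. Then $u_0=-1$, and the relation $\phi(\beta_{j+1})=\beta_j$ becomes
\begin{equation}\label{cayley}
u_{j+1}^2=\frac{u_j-a}{1-au_j},
\qquad\text{that is,}\qquad
u_{j+1}^2-1=\frac{(1+a)(u_j-1)}{1-au_j}.
\end{equation}
By induction every $u_j$ is a unit at $v$, and $u_{j+1}^2\equiv u_j$ in the residue field.

Suppose that $v(2)=0$. Then $u_n^{2^n}\equiv-1$, so the residue of $u_n$ has order $2^{n+1}$. Let $q=\#(\calO_K/\p)$, and let $f$ be the residue degree of $K(\beta_n)/K$ at $v$. Then $2^{n+1}$ divides $q^f-1$, and hence $q^{2f}-1$. The latter has the same $2$-adic valuation as $f(q^2-1)$, since $q^2\equiv1\bmod 4$. Thus $f\geq2^{n+1}/(q^2-1)$.

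Suppose that $v(2)>0$. By \eqref{cayley},
\[
v(u_{j+1}-1)+v(u_{j+1}+1)=v(u_j-1).
\]
If the right side is at most $v(2)$, then one term on the left is less than $v(2)$. The two terms are then equal, because $u_{j+1}+1$ and $u_{j+1}-1$ differ by $2$. Starting from $v(u_0-1)=v(2)$, we get $v(u_n-1)=v(2)/2^n$. So the ramification index of $K(\beta_n)/K$ at $v$ is at least $2^n/v(2)$.
\end{proof}

We now show how a single prime produces a swap.

\begin{lemma}\label{inertia}
Let $n\geq1$ and $0\leq N\leq n$, let $\alpha\in V_N$, and put $L=K(\alpha)$. Suppose that $v_\p(x_{n+1-N}-\alpha)$ is positive and odd for some good prime $\p$ of $L$. Then $\tau_\beta\in G_{n+1}$ for some $\beta\in V_n$ above $\alpha$.
\end{lemma}

\begin{proof}
Extend $v_\p$ to a valuation $v$ of $\overline K$. We have $x_{n+1}\equiv\phi^N(\alpha)=0$, so $x_j$ has depth $n+1-j$ for $0\leq j\leq n+1$. In particular $x_1,\dots,x_n$ are units, and none of them is congruent to $\pm x_0=\pm1$.

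We claim that for $0\leq j\leq n$ exactly one $\beta_j\in V_j$ is congruent to $x_{n+1-j}$, and that $v(x_{n+1-j}-\beta_j)$ is independent of $j$. Start with $\beta_0=0$. Given $\beta_j$ with $j<n$, a vertex of $V_{j+1}$ congruent to $x_{n-j}$ must be one of the children $\beta',\beta''$ of $\beta_j$. By \eqref{key},
\[
v(x_{n-j}-\beta')+v(x_{n-j}-\beta'')=v(x_{n+1-j}-\beta_j)>0.
\]
Both terms on the left are non-negative. They are not both positive, since $\beta'\beta''=1$ and $x_{n-j}^2\not\equiv1$. This proves the claim.

By uniqueness $\beta_N=\alpha$. Thus $\beta=\beta_n$ lies above $\alpha$, and $v(x_1-\beta)$ is an odd integer. Since $x_1$ has depth $n$, no other vertex of $T$ is congruent to $x_1$. So for a vertex $\gamma$, the number $\gamma^2-x_1^2$ has odd valuation if $\gamma=\pm\beta$, and is a unit otherwise.

Let $I\subseteq\Gal(\overline K/L)$ be the inertia group of $v$, and $E$ its fixed field. Then $v(E^*)=\Z$, and every unit of $E$ at $v$ is a square in $E$, because $v(2)=0$. Applying \eqref{children} level by level, we see that $E$ contains all vertices of $T_{n+1}$ except precisely the children of $\pm\beta$. Hence some element of $I$ moves a child of $\beta$. It commutes with $\iota$, so it acts on $T_{n+1}$ as $\tau_\beta$.
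\end{proof}

\section{Finite index and maximality results}\label{results}

\begin{proof}[Proof of Theorem $\ref{criterion}$]
There are at most $1/c$ Galois orbits on $V_n$. Their number is non-decreasing in $n$, since $\phi:V_{n+1}\to V_n$ is surjective and equivariant, so it is constant from some level $N\geq1$ on. For $n\geq N$, the map $\phi^{n-N}:V_n\to V_N$ is then a bijection on orbits. Hence all vertices of $V_n$ above a given $\alpha\in V_N$ are conjugate over $K$. By \eqref{conjugate} and Lemma \ref{swaps}, it suffices to fix $\alpha\in V_N$ and show that, for all large $n$, we have $\tau_\beta\in G_{n+1}$ for \emph{one} $\beta\in V_n$ above $\alpha$ or $-\alpha$.

Put $L=K(\alpha)$. The rational function $(\phi^2(x))^2-\alpha^2$ has degree eight. It has eight distinct zeros, namely the vertices of $V_{N+2}$ above $\pm\alpha$, and its poles have even order. So for each $\lambda\in L^*$ the curve
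\[
\lambda y^2=(\phi^2(x))^2-\alpha^2
\]
has genus three. If $m\geq2$ and $x_m^2-\alpha^2\in\lambda L^{*2}$, this curve has an $L$-point with $x=x_{m-2}$. The $x_m$ are distinct, so by (F) each square class contains $x_m^2-\alpha^2$ for only finitely many $m$. By (S), for every large $m$ there is a good prime $\p$ of $L$ with $v_\p(x_m^2-\alpha^2)$ odd.

Since $\alpha$ is a unit at $\p$, this forces $v_\p(x_m)\geq0$. One of $x_m-\alpha$ and $x_m+\alpha$ therefore has positive odd valuation. Lemma \ref{inertia}, applied to $\alpha$ or $-\alpha$ with $n=N+m-1$, gives the required swap.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
By \eqref{delta}, Proposition \ref{norm} applies. Now use Theorem~\ref{criterion} with $c=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{nonunit}$]
The first assertion follows from Proposition \ref{squaring} and Theorem \ref{criterion}. The quotient $(2k-1)/(2k+1)$ is never $\pm1$, since $k\neq0$, so it is not a unit when $K=\Q$. If $2k\equiv\pm1\bmod\p$ with $\p\nmid2$, then the quotient has non-zero valuation at $\p$.
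\end{proof}

In the setting of Theorem \ref{indexone}, a suitable prime can be found at every level without Faltings' theorem.

\begin{proof}[Proof of Theorem $\ref{indexone}(1)$]
Since $y_1=2$, we have $v_2(k)=0$. Hence $v_2(x_1)=1$, and $v_2(x_n)=-1$ for $n\geq2$. For each $n\geq1$, then, $x_n^2+1$ is a rational square times a number $1+4u^2$ with $v_2(u)=0$, and $1+4u^2\equiv5\bmod8$. So $x_n^2+1$ is a positive non-square with even $2$-adic valuation. It remains a non-square in $\Q(i)$. For $\beta\in V_n$ we have $i\in\Q(\beta)$, so Proposition \ref{norm} over $\Q(i)$ gives $[\Q(\beta):\Q]\geq2^n$. Thus $G_n$ is transitive on $V_n$.

Fix $n\geq1$. By the above, $v_p(x_n^2+1)$ is odd for some odd prime $p$. This valuation must be positive, with $v_p(x_n)=0$. We check that $p$ is good. If $v_p(k)<0$, then $v_p(x_j)<0$ for all $j\geq1$, a contradiction. If $v_p(k)>0$, then $p\notin\Sigma$, so every $y_j$ is a unit at $p$. The relations
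\[
x_{j+1}=k(x_j+1/x_j),\qquad x_{j+2}=kx_{j+1}+\frac{1}{x_j+1/x_j}
\]
then give $x_{2j}\equiv1/y_j$ and $x_{2j+1}\equiv0\bmod p$ by induction. Thus $x_n^2+1$ is congruent to $1$ or to some $y_{j+1}/y_j$, again a contradiction.

So $p$ is good, and $v_p(x_{n+1})=v_p(x_n^2+1)$ is positive and odd. Lemma \ref{inertia} with $\alpha=0$ puts one swap in $G_{n+1}$, and by transitivity and \eqref{conjugate} all the swaps $\tau_\beta$ with $\beta\in V_n$ lie there. Since $G_1=C_1$, Lemma \ref{swaps} gives $G_\infty=C_\infty$.
\end{proof}

\section{Density of the exceptional primes}\label{density}

For completeness we include the density argument. It is that of \cite[Section 6]{JM}, and goes back to Odoni \cite{odoniwn}. We use the following consequence of the Chebotarev density theorem: the primes modulo which a separable monic polynomial in $\Z[x]$ has a root have natural density equal to the proportion of elements of its Galois group that fix a root.

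\begin{proof}[Proof of Theorem $\ref{indexone}(2)$]
To decide whether $p\in\Sigma$, iterate $x+1/x$ on the finite set $\mathbb P^1(\mathbb F_p)$, starting at $1$, and see whether $0$ occurs.

Now take $K=\Q$ and $k=1$. Then $x_j=y_j$ is strictly increasing, so $\phi$ is not post-critically finite, and $G_\infty=C_\infty$ by part (1). Fix $n\geq1$. The numerator of $\phi^n$ is a monic polynomial in $\Z[x]$ whose roots are simple and form the set $V_n$. All but finitely many $p\in\Sigma$ satisfy $y_j\equiv0\bmod p$ for some $j\geq n$, and then $y_{j-n}$ is a root of this polynomial modulo $p$. So the upper density of $\Sigma$ is at most the proportion of elements of $G_n$ fixing a vertex of $V_n$.

Such elements fix $i$. Every automorphism of the subtree above $i$ extends uniquely to an element of $C_\infty$, by conjugating with $\iota$ on the subtree above $-i$. Hence the proportion is at most $s_{n-1}$, where $s_h$ is the proportion of automorphisms of a complete binary tree of height $h$ that fix a leaf. An automorphism fixes a leaf exactly when it preserves the two branches at the root and fixes a leaf in at least one of them. Therefore
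\[
s_0=1,\qquad s_{h+1}=\tfrac12\bigl(1-(1-s_h)^2\bigr)=s_h-\tfrac12s_h^2.
\]
This sequence decreases to $0$, so $\Sigma$ has density zero.
\end{proof}

\end{document}
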